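# THE ITERATED SHIMURA COCYCLE AS A CONJUGATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** In "Iterated Shimura integrals", Manin proved that iterated integrals of cusp forms define a cuspidal noncommutative cohomology class, independent of the base point. This note derives his theorem from one formula: the action twisted by his cocycle is the untwisted action conjugated by the operator $1-\int_a\Omega$. The description of the ambient cohomology set for $PSL(2,\mathbf Z)$, and of the class inside it, is proved as well.

## §0. Introduction

Let a group $G$ act on a set, and let $L$ be a permutation of this set. Then $g\mapsto LgL^{-1}$ is again an action, and any two actions obtained in this way are conjugate.

Manin's theorem on the iterated Shimura cocycle ([Ma3], Theorem 2.4.1) turns out to be an instance of this remark. Let $\Omega$ be his generating 1–form of cusp forms, $J_b^a$ its total iterated integral from $b$ to $a$, and $L_a$ the operator $F\mapsto F-\int_a^z\Omega F$. We show that for every constant series $n$,
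$$
J^a_{\gamma a}\cdot\gamma n=L_a\,\gamma\,L_a^{-1}\,n .
$$
The right hand side is visibly an action, and this is the cocycle relation. A change of base point conjugates this action by $L_aL_b^{-1}$, and this is the independence of the class.

The earlier proofs ([Ma2], [BrCh], [Br]) first develop the properties of *iterated* integrals or of the differential equation they satisfy. The formula above needs only two facts about *ordinary* integrals: two primitives of a form differ by a constant, and a change of variable takes primitives to primitives.

The plan is as follows. In §1 we recall twisted actions and use them to describe the cohomology of $PSL(2,\mathbf Z)$. In §2 we prove the theorem for all subgroups of finite index, all weights and all base points, cusps included. That proof uses only the definitions from §1. In §3 we compare it with the earlier proofs and say which ingredients are borrowed.

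## §1. Twisted actions and Shimura–Eichler relations

**1.1. Cocycles as actions.** Let $G$ act on a group $N$ from the left by automorphisms. A *cocycle* is a map $u:G\to N$ with $u(gh)=u(g)\cdot gu(h)$. For $m\in N$, the map $g\mapsto m^{-1}\cdot u(g)\cdot gm$ is then also a cocycle, called *equivalent* to $u$. The equivalence classes form the set $H^1(G,N)$. The class of $u$ is *trivial on a subgroup* $S$ if, for some $m$, we have $u(g)=m^{-1}\cdot gm$ for all $g\in S$.

For any map $u:G\to N$, define permutations of $N$ by $g*n:=u(g)\cdot gn$. The following fact is standard (cf. [Se1], I.5).

**1.1.1. Lemma.** *The map $u$ is a cocycle iff $*$ is an action of $G$. In this case, its class is trivial on $S$ iff $S$ has a fixed point for $*$.*

**Proof.** For the first claim, compare $(gh)*n=u(gh)\cdot ghn$ with $g*(h*n)=u(g)\cdot gu(h)\cdot ghn$. For the second, $g*m^{-1}=m^{-1}$ means $u(g)=m^{-1}\cdot gm$. ∎

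**1.2. The modular group.** The group $G=PSL(2,\mathbf Z)$ has the classical presentation $\langle\sigma,\tau\mid\sigma^2=\tau^3=1\rangle$ ([Se2], I.4.2), where
$$
\sigma z=-1/z,\qquad \tau z=1/(1-z).
$$
The cusps form one orbit, and the stabilizer of $\infty$ is generated by $\sigma\tau:z\mapsto z-1$. For $G$ or a subgroup of it, a class is called *cuspidal* if it is trivial on the stabilizer of every cusp.

**1.2.1. Proposition** ([Ma3], 1.2.1). *(i) The map $u\mapsto(X,Y):=(u(\sigma),u(\tau))$ is a bijection from the cocycles onto the pairs satisfying*
$$
X\cdot\sigma X=1,\qquad Y\cdot\tau Y\cdot\tau^2Y=1.\tag{1.1}
$$

*(ii) Under this bijection, equivalence becomes*
$$
(X,Y)\sim(m^{-1}\cdot X\cdot\sigma m,\ m^{-1}\cdot Y\cdot\tau m),\qquad m\in N.\tag{1.2}
$$

*(iii) The class of $(X,Y)$ is cuspidal iff, for some $m\in N$,*
$$
X\cdot\sigma Y=m^{-1}\cdot\sigma\tau m.\tag{1.3}
$$

The left hand side of (1.3) is $u(\sigma\tau)$. In the e–print of [Ma3] it is misprinted as $X\cdot\sigma\tau Y$. We use the corrected form from [Ma4], 3.3.

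**Proof.** For any pair $(X,Y)$, put $s(n):=X\cdot\sigma n$ and $t(n):=Y\cdot\tau n$. The relations (1.1) say exactly that $s^2=t^3=\mathrm{id}$. So they hold iff there is an action $*$ of $G$ on the set $N$ in which $\sigma,\tau$ act as $s,t$, and this action is then unique. Composing copies of $s$ and $t$, we see that it has the form $g*n=u(g)\cdot gn$, with $u(g)=g*1$. Lemma 1.1.1 now gives (i), and (ii) follows because cocycles are determined by their pairs.

Conjugate subgroups have fixed points simultaneously. Hence the class is cuspidal iff $st$ has a fixed point $m^{-1}$, which is (1.3). ∎

**1.2.2. Normalized pairs.** A class is trivial on $S$ iff it contains a cocycle equal to $1$ on $S$. An element $m$ takes such a cocycle to another one iff $m\in N^S$. For $S$ generated by $\sigma$, $\tau$ or $\sigma\tau$, this normalization reads $X=1$, $Y=1$ or $X=Y$ respectively. The corresponding parts of $H^1(G,N)$ are therefore
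$$
\{Y\mid Y\cdot\tau Y\cdot\tau^2Y=1\}/N^{\sigma},\qquad \{X\mid X\cdot\sigma X=1\}/N^{\tau},
$$
$$
H^1(G,N)_{cusp}=\{X\mid X\cdot\sigma X=X\cdot\tau X\cdot\tau^2X=1\}/N^{\sigma\tau},\tag{1.4}
$$
where the groups act by (1.2). In the first two sets, the cuspidal classes are singled out by (1.3).

If every element of $N$ has a unique square root, the first set is all of $H^1(G,N)$. Indeed, let $m^2=X$. Then $\sigma m$ and $m^{-1}$ are both square roots of $X^{-1}$, so $m^{-1}\cdot X\cdot\sigma m=1$. This recovers [Ma3], 1.2.2 and 1.2.3, with the same correction as above.

## §2. The Shimura cocycle

**2.1. Forms and series.** Fix a subgroup $\Gamma\subset SL(2,\mathbf Z)$ of finite index, with image $P\Gamma$ in $PSL(2,\mathbf Z)$, and a finite set of weights $k\ge2$. Let $H$ be the upper half plane and $\overline H:=H\cup\mathbf P^1(\mathbf Q)$.

Let $Sh$ be the direct sum, over the chosen weights, of the spaces spanned by the 1–forms $f(z)P(z)\,dz$. Here $f$ is a cusp form of weight $k$ for $\Gamma$, and $P$ is a polynomial of degree $\le k-2$. For $g\in SL(2,\mathbf Z)$ with lower row $(c,d)$ we have
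$$
g^*(fP\,dz)=(f|_kg)\,Q\,dz,\qquad Q(z):=(cz+d)^{k-2}P(gz),\tag{2.1}
$$
where $(f|_kg)(z)=(cz+d)^{-k}f(gz)$. Since $Q$ is again a polynomial of degree $\le k-2$, the group $P\Gamma$ acts on $Sh$ from the right.

Choose a basis $(\omega_v)$ of $Sh$, with dual basis $(A_v)$. The transposes $\gamma_*$ of the maps $\gamma^*$ define a left action of $P\Gamma$ on the ring $R:=\mathbf C\langle\langle A_v\rangle\rangle$ of noncommutative formal series. By the definition of a transpose,
$$
\Omega:=\sum_vA_v\omega_v\quad\text{satisfies}\quad\gamma^*\Omega=\gamma_*\Omega.\tag{2.2}
$$

Let $\Delta:R\to R\widehat\otimes R$ be the continuous algebra homomorphism with $\Delta A_v=A_v\otimes1+1\otimes A_v$. The coefficient group is
$$
\Pi:=\{\,n\in R\mid n\equiv1 \bmod (A_v),\ \ \Delta n=n\otimes n\,\}.
$$
It is stable under $P\Gamma$, because each $\gamma_*$ is a linear substitution of the variables.

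**2.2. Primitives on $\overline H$.** Let $\mathcal O$ be the ring of functions $\varphi:\overline H\to\mathbf C$ that are holomorphic in $H$ and satisfy, for every $g\in SL(2,\mathbf Z)$,
$$
\varphi(gz)\to\varphi(g\infty)\quad\text{as }\operatorname{Im}z\to\infty\text{ with }\operatorname{Re}z\text{ bounded}.
$$
This ring is stable under $SL(2,\mathbf Z)$. An element of $\mathcal O$ with zero differential is constant on all of $\overline H$.

**2.2.1. Lemma.** *If $\varphi\in\mathcal O$ and $\omega\in Sh$, then $\varphi\omega$ has a primitive $\psi\in\mathcal O$.*

**Proof.** Take a holomorphic primitive $\psi$ in $H$. In any half–strip $|\operatorname{Re}z|\le B$, $\operatorname{Im}z\ge1$, the function $\varphi(gz)$ is bounded, and the factor $f|_kg$ in (2.1) decays exponentially because $f$ is a cusp form. So the derivative of $\psi(gz)$ decays exponentially there, and $\psi(gz)$ has a limit as $\operatorname{Im}z\to\infty$. Matrices with the same $g\infty$ differ by a translation of $z$, so this limit depends only on $g\infty$. Define $\psi(g\infty)$ to be this limit. ∎

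For $a,b\in\overline H$, the difference $\psi(b)-\psi(a)$ is the usual integral $\int_a^b\varphi\omega$, with cusps approached along geodesics. From now on, cusps and interior points are treated alike.

**2.3. The operators $L_a$.** Put $M:=\mathcal O\langle\langle A_v\rangle\rangle$. We regard its elements as $R$–valued functions on $\overline H$, and $R\subset M$ as the constants. Extend the action of $P\Gamma$ from $R$ to $M$ by
$$
(\gamma F)(z):=\gamma_*\bigl(F(\gamma^{-1}z)\bigr).
$$
For $a\in\overline H$ and $F\in M$, let $K_aF\in M$ be the primitive of $\Omega F$ vanishing at $a$. It exists by Lemma 2.2.1, applied to each coefficient. We need two properties:
$$
(K_b-K_a)F\ \text{ is constant},\qquad\qquad\gamma K_a=K_{\gamma a}\gamma.\tag{2.3}
$$
The first holds because $K_aF$ and $K_bF$ are primitives of the same form. For the second, $\gamma K_aF$ vanishes at $\gamma a$, and by (2.2) its differential is $\gamma_*(\gamma^{-1})^*(\Omega F)=\Omega\cdot\gamma F$.

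Since $K_a$ raises the degree in $(A_v)$ by one, the operator
$$
L_a:=1-K_a
$$
is invertible, with inverse $1+K_a+K_a^2+\cdots$. Applied to a constant $n\in R$, this geometric series is, term by term, the definition of the total iterated integral:
$$
(L_a^{-1}n)(z)=J_a^z\cdot n,\qquad J_a^z:=1+\sum_{r\ge1}\int_a^z\Omega(z_1)\int_a^{z_1}\Omega(z_2)\cdots\int_a^{z_{r-1}}\Omega(z_r).\tag{2.4}
$$

For completeness, here is the usual check that $J_a^z\in\Pi$. The series $F:=L_a^{-1}1$ satisfies $F=1+K_aF$, so $dF=\Omega F$ and $F(a)=1$. Hence $D:=\Delta F-F\otimes F$ vanishes at $a$, and by the Leibniz rule $dD=(\Omega\otimes1+1\otimes\Omega)D$. A nonzero homogeneous part of $D$ of lowest degree would have zero differential and vanish at $a$, which is impossible. Thus $D=0$.

**2.4. Theorem** ([Ma3], 2.4.1). *For $a\in\overline H$ and $\gamma\in P\Gamma$, put $u_a(\gamma):=J^a_{\gamma a}$.*

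*(i) The map $u_a:P\Gamma\to\Pi$ is a cocycle.*

*(ii) Its class $\zeta\in H^1(P\Gamma,\Pi)$ is the same for all $a\in\overline H$.*

*(iii) The class $\zeta$ is cuspidal.*

**Proof.** We claim that for $a,b\in\overline H$, $\gamma\in P\Gamma$ and $n\in R$,
$$
\boxed{\,L_a\,\gamma\,L_b^{-1}\,n=J^a_{\gamma b}\cdot\gamma n.\,}\tag{2.5}
$$
By (2.3), $\gamma L_b^{-1}=L_{\gamma b}^{-1}\gamma$, so it suffices to treat $\gamma=1$. Put $F:=L_b^{-1}n$. Then $L_aF=n+(K_b-K_a)F$ is constant, and its value at $a$ is $F(a)=J_b^a\cdot n$. This proves (2.5).

(i) Applying $L_a\gamma\delta L_a^{-1}=(L_a\gamma L_a^{-1})(L_a\delta L_a^{-1})$ to $1$, we get
$$
u_a(\gamma\delta)=u_a(\gamma)\cdot\gamma u_a(\delta).
$$

(ii) Applying $(L_aL_b^{-1})(L_b\gamma L_b^{-1})=(L_a\gamma L_a^{-1})(L_aL_b^{-1})$ to $1$, we get
$$
m\cdot u_b(\gamma)=u_a(\gamma)\cdot\gamma m,\qquad m:=J_b^a\in\Pi.
$$

(iii) Given a cusp $a$, represent $\zeta$ by $u_a$. If $\gamma a=a$, then $u_a(\gamma)=J_a^a=1$. ∎

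**2.5. A smaller coefficient group.** Let $C$ be a set of representatives of $P\Gamma\backslash PSL(2,\mathbf Z)$. Let $\Pi_0\subset\Pi$ be the subgroup generated by the $P\Gamma$–translates of the finitely many *primitive integrals* $J^{c(0)}_{c(\infty)}$, $c\in C$.

**2.5.1. Proposition** ([Ma3], 2.5.2). *For any two cusps $a,b$ we have $J^a_b\in\Pi_0$. In particular, $u_a$ takes values in $\Pi_0$ when $a$ is a cusp.*

**Proof.** Write $a\approx b$ if $J_b^a\in\Pi_0$. By (2.5), left multiplication by $J_b^a$ on $R$ is the operator $L_aL_b^{-1}$, so $\approx$ is an equivalence relation. It is $P\Gamma$–invariant, since $\gamma J_b^a=\gamma L_aL_b^{-1}1=L_{\gamma a}L_{\gamma b}^{-1}1=J_{\gamma b}^{\gamma a}$. Hence for every $g=\gamma c\in PSL(2,\mathbf Z)$,
$$
g(\infty)\approx g(0)=g\sigma(\infty)=g\tau(\infty).
$$
Every $g$ is a word in $\sigma$ and $\tau$, so every cusp $g(\infty)$ is equivalent to $\infty$. ∎

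**2.6. The full modular group.** Let $P\Gamma=PSL(2,\mathbf Z)$. The elements $\sigma$, $\tau$, $\sigma\tau$ fix the points $i$, $\rho=e^{\pi i/3}$, $\infty$ respectively. Taking these as base points, we obtain three pairs $(X,Y)$ representing $\zeta$:
$$
(1,\ J^i_{\tau i}),\qquad(J^\rho_{\sigma\rho},\ 1),\qquad(J_0^\infty,\ J_0^\infty).
$$
They locate $\zeta$ in the three sets of 1.2.2. The first two are those of [Ma3], 2.6. The third shows that in the description (1.4) of the cuspidal cohomology, $\zeta$ is the orbit of the single series $J_0^\infty$.

## §3. The linear term and the earlier proofs

**3.1. The classical cocycle.** To first order in $(A_v)$, a conjugate is a commutator:
$$
L_a\gamma L_a^{-1}=\gamma+(\gamma K_a-K_a\gamma)+\cdots.
$$
Applied to $1$, the second term gives $(K_{\gamma a}-K_a)1=\int_{\gamma a}^a\Omega$, the classical Eichler–Shimura cocycle. The two facts (2.3) are exactly what one uses to check the classical cocycle relation. By (2.5), the iterated relation needs in addition only a geometric series.

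**3.2. Earlier proofs.** In [Ma3], parts (i) and (ii) of the theorem are referred to [Ma2], where the argument has four steps:

(a) the composition formula for $J$, deduced from a description of the horizontal sections of $d-\Omega$ (Proposition 1.2);

(b) the functoriality of $J$, proved by a multi–index change of variables in the iterated integrals (1.4.4 and 1.5.1);

(c) the extension of both formulas to improper integrals (proof of Theorem 2.3);

(d) the cocycle and coboundary computations (2.6.1).

Bruggeman and Choie ([BrCh], §§3–6) follow this route in detail for real weights. Brown ([Br], §5) works with $SL(2,\mathbf Z)$ and a tangential base point, and obtains the cocycle as the ratio of two solutions of the differential equation. His is the closest argument to ours, since $L_a^{-1}R$ is the space of solutions. He also treats Eisenstein series, which are outside the scope of Theorem 2.4. Hain ([Ha], §13) relates Manin's construction to relative completion.

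In §2, steps (a) and (b) are not needed. The proof of (2.5) expands no iterated integral and uses no uniqueness statement for a differential equation. The composition and functoriality formulas come out afterwards as by-products, as in 2.5.1. Step (c) is reduced to the estimate 2.2.1 for a single integral, which is needed anyway to define $J_a^z$. Step (d) becomes the cancellation $L^{-1}L=1$.

**3.3. Borrowed ingredients.** The results reproved here are Manin's. So are the check of the group–like property ([Ma2], 1.4.1), the deduction of (iii) from (ii), and the use of square roots and of the base points $i$ and $\rho$.

The series (2.4) goes back to Volterra, Peano and Chen; see [Sl] and [Ch]. Viewing it as the inverse of an operator is classical (see [GLTJ] for a recent use), and $L_aL_b^{-1}=1+(K_b-K_a)L_b^{-1}$ is the usual resolvent identity.

The proof of 1.2.1 replaces the induction on word length in [Ma3], but it is not new. It is the standard correspondence between cocycles and splittings of a semidirect product (cf. [Br], §5), written in terms of permutations. The proof of 2.5.1 is the continued fractions trick of [Ma1] in its familiar form, the connectedness of the Farey graph.

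The contribution of this note is formula (2.5), which I have not seen stated elsewhere, and the derivation of Theorem 2.4 from it.
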